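\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\begin{document}

\title{The enclosure method with a single point source:\\
arbitrary source position, direction and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of a sound-hard scatterer from the wave generated by one
point source at one wave number. Ikehata obtained a formula for the support
function of a polygon, in generic directions, when the source is far from the
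polygon. We prove the formula for every position of the source and extend it to
$\R^n$, $n\ge2$. The scatterer needs to be polyhedral only near the point that
touches the supporting hyperplane. For polyhedral scatterers we recover the
support function in every direction, by maximizing over an auxiliary direction
if $n\ge3$ and by averaging in the large parameter if $n=2$. An example shows
that in the plane the unaveraged formula can fail. We also show that the data
determine a polyhedral scatterer itself, up to screens lying in planes of
symmetry through the source.

\noindent
AMS: 35R30
\end{abstract}

\section{Introduction}

The \emph{enclosure method} of Ikehata \cite{I00} tests boundary data against
exponentially growing solutions and reads the convex hull of an unknown object
from the growth rate of the result. Its \emph{single measurement version} began
with polygonal cavities \cite{I99}. It was applied to the scattering of one
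plane wave by sound-hard polygons in \cite{I04}; see also \cite{I11} and the
survey \cite{I20}. The present paper continues \cite{I10}, where the incident
wave comes from a point source. We fix the setting and then recall the main
result of that paper.

Let $n\ge2$ and $k>0$. A \emph{scatterer} is a compact set $K\subset\R^n$ with
connected complement $\Omega$, such that $H^1(\Omega\cap B)$ embeds compactly in
$L^2(\Omega\cap B)$ for all large balls $B$. We call $K$ \emph{polyhedral} if it
is a finite union of convex polytopes of dimension $n$ or $n-1$, and
\emph{solid} if it is the closure of its interior. Thus a polyhedral scatterer
may contain screens. The compactness condition holds for Lipschitz obstacles.
It also holds for polyhedral $K$, because finitely many hyperplanes then cut
$\Omega\cap B$ into convex pieces.

Let $y\in\Omega$ and let $\Phi_0(\,\cdot\,,y)$ be the outgoing solution of
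$(\Delta+k^2)\Phi_0=-\delta_y$. The \emph{total wave} is
$u=\Phi_0(\,\cdot\,,y)+E$, where $E\in H^1(\Omega\cap B)$ for every ball $B$,
$E$ satisfies the Sommerfeld radiation condition, and
\begin{equation}\label{weak}
\int_\Omega(\nabla u\cdot\nabla\varphi-k^2u\varphi)\,dx=\varphi(y)
\end{equation}
for all $\varphi\in H^1(\Omega)$ that have bounded support and are smooth near
$y$. This is the weak form of the equation together with $\partial_\nu u=0$ on
$\partial K$. Existence and uniqueness follow in the usual way from the Fredholm
alternative and Rellich's lemma. Let $B_R$ be a known ball containing $K$.

\medskip\noindent
{\bf Inverse Problem.} For one $k$ and one $y$, recover $K$, or at least its
convex hull, from $E|_{\partial B_R}$.
\medskip

The data give $\partial_\nu E$ on $\partial B_R$ through an exterior Dirichlet
problem. For $\zeta\in\C^n$ with $\zeta\cdot\zeta=-k^2$ define
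$$
J(\zeta)=\int_{\partial B_R}\left(e^{x\cdot\zeta}\,\partial_\nu E
-E\,\partial_\nu e^{x\cdot\zeta}\right)dS .
$$
If $y\notin\overline{B_R}$, one may replace $E$ by $u$ here. For a unit vector
$\omega$, let $S_\omega$ be the set of unit vectors orthogonal to $\omega$. The
\emph{indicator function} is
$$
J(\tau;\omega,\vartheta)=J\bigl(\tau\omega+i\sqrt{\tau^2+k^2}\,\vartheta\bigr),
\qquad \tau>0,\quad\vartheta\in S_\omega .
$$
Write $h_K(\xi)=\max_{x\in K}x\cdot\xi$. The direction $\omega$ is
\emph{regular} if $x\cdot\omega=h_K(\omega)$ at only one point $x_0$ of $K$.

\begin{theorem}[{\cite[Theorem 1.2]{I10}}]\label{old}
Let $n=2$ and let $K$ consist of finitely many disjoint closed polygons. Let
$y\in\partial B_{R_1}$, $R_1>R$, and assume
\begin{equation}\label{far}
\diam K<\dist(K,\partial B_{R_1}).
\end{equation}
If $\omega$ is regular and $(\vartheta,\omega)$ is a positively oriented
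orthonormal basis, then
\begin{equation}\label{formula}
\lim_{\tau\to\infty}\frac1\tau\log|J(\tau;\omega,\vartheta)|=h_K(\omega),
\end{equation}
\begin{equation}\label{threshold}
\lim_{\tau\to\infty}e^{-\tau t}|J(\tau;\omega,\vartheta)|=
\begin{cases}0,& t\ge h_K(\omega),\\ \infty,& t<h_K(\omega).\end{cases}
\end{equation}
\end{theorem}

Whether \eqref{far} can be dropped is left open in \cite{I10}. Theorem 1.3 there
trades it for a condition at $y$ on an auxiliary wave, which depends on the
unknown obstacle. We are not aware of a later removal of these conditions, or of
a version of Theorem \ref{old} for $n\ge3$.

To state our results we need two notions. A point $x_0\in K$ is a \emph{solid
corner} if $K-x_0$ agrees near the origin with a finite union of closed convex
polyhedral cones of dimension $n$ or $n-1$, at least one of dimension $n$.

The second notion discards screens that have no effect on the wave, such as a
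single flat screen in a hyperplane through $y$. Put $U=u$ in $\Omega$, $U=0$ on
$K$, and
\begin{equation}\label{deff}
f=(\Delta+k^2)U+\delta_y,\qquad K_y=\Int K\cup\supp f .
\end{equation}
For polyhedral $K$, the set $K_y$ is a polyhedral scatterer with the same total
wave. It is obtained by deleting the pieces of screens across which $u$ does not
jump (Lemma \ref{red}). We call $K$ \emph{reduced} if $K=K_y$. Every solid
polyhedral scatterer is reduced. By Theorem \ref{thin}, so is every polyhedral
scatterer that has no screen in a hyperplane through $y$. In the remaining cases
the results below apply to $K_y$.

\begin{theorem}\label{main}
Let $n\ge2$, let $K$ be a scatterer and let $y\in\Omega$ be arbitrary. Let
$\omega$ be regular, with contact point $x_0$. Assume that $x_0$ is a solid
corner, or that $K$ is polyhedral and reduced. Then there are $\lambda>0$ and a
real analytic function $\alpha\not\equiv0$ on $S_\omega$ such that, for all
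$\vartheta\in S_\omega$,
\begin{equation}\label{asym}
\lim_{\tau\to\infty}\tau^{\lambda+n-2}\,
e^{-\tau h_K(\omega)-i\sqrt{\tau^2+k^2}\,x_0\cdot\vartheta}\,
J(\tau;\omega,\vartheta)=\alpha(\vartheta).
\end{equation}
Formulae \eqref{formula} and \eqref{threshold} hold for both
$\vartheta\in S_\omega$ if $n=2$, for all but finitely many $\vartheta$ if
$n=3$, and for all $\vartheta$ outside a closed null set in general.
\end{theorem}

In particular Theorem \ref{old} is true without \eqref{far}. Exceptional vectors
$\vartheta$ do occur when $n\ge3$; see Section \ref{secthin}.

The second result removes the regularity assumption on $\omega$.

\begin{theorem}\label{all}
Let $K\ne\emptyset$ be a reduced polyhedral scatterer. Let $y\in\Omega$ and the
unit vector $\omega$ be arbitrary.

{\rm(i)} If $n\ge3$, then as $\tau\to\infty$
$$
\frac1\tau\log\max_{\vartheta\in S_\omega}|J(\tau;\omega,\vartheta)|
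=h_K(\omega)+O\Bigl(\frac{\log\tau}{\tau}\Bigr).
$$

{\rm(ii)} If $n=2$ and $\vartheta\in S_\omega$, then as $T\to\infty$
$$
\frac1T\int_T^{2T}\Bigl|\frac1\tau\log|J(\tau;\omega,\vartheta)|
-h_K(\omega)\Bigr|\,d\tau=O\Bigl(\frac{\log T}{T}\Bigr),
$$
and \eqref{formula} holds with $\limsup$ in place of $\lim$.
\end{theorem}

One might hope that \eqref{formula} itself holds in all directions in the plane.
This is false.

\begin{theorem}\label{counter}
Let $n=2$ and $k>0$. There are a union $K$ of three disjoint closed triangles, a
source $y$ satisfying \eqref{far}, and a direction $\omega$ such that, with
$\vartheta$ as in Theorem \ref{old},
$$
\liminf_{\tau\to\infty}\frac1\tau\log|J(\tau;\omega,\vartheta)|=-\infty .
$$
\end{theorem}

The proof of Theorem \ref{main} keeps the plan of \cite{I04,I10}: one expands
$u$ at $x_0$ and shows that $u$ cannot be continued across $x_0$. The
continuation of $u$ by symmetry goes back to Friedman and Isakov \cite{FI}, and
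the expansion at a conical point is classical \cite{Ko}. The link between
exponential growth and analytic continuation also underlies the convex
scattering support \cite{KS}, and the unpublished work of C.~Liu and Nachman on
convex hulls of polyhedra described in \cite{AR}. We add two ingredients. A
count of the energy flux takes the place of \eqref{far}. A scaling argument
together with a partial Fourier transform takes the place of the explicit
computations in the plane.

The paper is organized as follows. Section 2 contains the proofs of Theorems
\ref{main}--\ref{counter}. In Section 3 we show that the data determine $K_y$
itself, describe the screens that cannot be seen, and treat an incident plane
wave.

\section{Proof of Theorems \ref{main}--\ref{counter}}

A \emph{solution} will mean a solution of $(\Delta+k^2)v=0$. Solutions are real
analytic, and we use three standard facts about them.
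\begin{itemize}
\item A solution in a half ball with the weak Neumann condition on the flat part
extends evenly to a solution in the ball.
\item A solution in a ball is even with respect to a hyperplane through the
centre if its normal derivative vanishes on an open piece of that hyperplane.
\item A radiating solution $v$ with $\Im\int\bar v\,\partial_\nu v\,dS=0$ on a
large sphere vanishes near infinity (Rellich's lemma, see \cite{CK}).
\end{itemize}

The distribution $f=(\Delta+k^2)(U-\Phi_0)$ is supported in $K$, and
$U-\Phi_0=E$ in $\Omega$. Hence Green's formula gives
\begin{equation}\label{Jf}
J(\zeta)=\langle f,e^{x\cdot\zeta}\rangle .
\end{equation}

For polyhedral $K$, choose a finite family $\cH$ of hyperplanes such that each
polytope of $K$ is an intersection of closed half spaces bounded by members of
$\cH$. The components of $\R^n\setminus\bigcup\cH$ are called \emph{cells}. The
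components of the set of points lying on exactly one member of $\cH$ are called
\emph{facets}. Each cell and each facet lies either in $K$ or in $\Omega$.

\begin{lemma}\label{red}
If $K$ is polyhedral, then $K_y$ is a reduced polyhedral scatterer, possibly
empty, and its total wave extends $u$. If $K$ is also solid, then $K_y=K$.
\end{lemma}

\begin{proof}
By \eqref{weak}, $\langle f,\varphi\rangle=\int_\Omega\operatorname{div}
(u\nabla\varphi)\,dx$ for $\varphi\in C_c^\infty(\R^n)$. The divergence theorem
in each cell gives
\begin{equation}\label{layer}
\langle f,\varphi\rangle=\sum_{F\subset K}\int_F[U]\,\partial_\nu\varphi\,dS,
\end{equation}
where $F$ runs over facets and $[U]$ is the suitably signed jump of $U$. By
reflection, $[U]$ is real analytic on each $F$. So $\supp f$ is the union of the
closures of the facets on which $[U]\not\equiv0$. These include every facet that
separates a cell in $K$ from a cell in $\Omega$, since otherwise $u$ would have
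zero Cauchy data there. Thus $K_y$ is the union of $\overline{\Int K}$ and some
closed facets.

The set $K\setminus K_y$ is contained in $\bigcup\cH$. Hence $\Omega$ is dense
and of full measure in $\R^n\setminus K_y$, and the latter set is connected. On
it, $U$ is a solution away from $y$. Test functions for $K_y$ restrict to test
functions for $K$, so \eqref{weak} holds for $K_y$. Finally, $f$ and $\Int K$ do
not change when $K$ is replaced by $K_y$.
\end{proof}

\subsection{The wave cannot be continued across $x_0$}

Assume the hypotheses of Theorem \ref{main}. Moving the origin to $x_0$
multiplies $J(\zeta)$ by $e^{-x_0\cdot\zeta}$, so we take $x_0=0$. Write $B_r$
for the ball of radius $r$ about $0$. Choose $0<\eta\le1/k$ such that
$y\notin B_{2\eta}$ and $K$ agrees in $B_{2\eta}$ with a finite union $C$ of
polyhedral cones.

Let $Q$ be the closed convex cone generated by $K$, and put
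$$
N=\{\xi\in\R^n:\ x\cdot\xi\le0\ \text{for all }x\in Q\}.
$$
Since $\omega$ is regular and $K$ is conical near $0$, there is $c>0$ such that
\begin{equation}\label{pointed}
x\cdot\omega\le-c|x|\qquad(x\in Q).
\end{equation}
Thus $\omega\in\Int N$, and a similar bound holds for every $\xi\in\Int N$. The
open cone $\Gamma_0=\R^n\setminus Q$ is connected and lies in $\Omega$. Let
$\Gamma$ be the component of $\R^n\setminus C$ that contains $\Gamma_0$.

\begin{lemma}\label{noext}
No solution in a ball about $0$ agrees with $u$ on the part of $\Gamma$ in that
ball.
\end{lemma}

\begin{proof}
Suppose that $\tilde u$ is such a solution.

\medskip\noindent
{\bf Case A: $\Gamma$ is dense.} Then $C$ has no interior, so by hypothesis $K$
is polyhedral and reduced. But $U=\tilde u$ almost everywhere near $0$, so $f=0$
there. Hence $0\notin K_y$, a contradiction.

\medskip\noindent
{\bf Case B: $\Gamma$ is not dense.} The open cone
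$O=\R^n\setminus\overline\Gamma$ is nonempty and lies in $Q$. Let
$H_1,\dots,H_m$ be the hyperplanes spanned by the $(n-1)$-dimensional pieces of
$\partial O$. They meet only at $0$. Indeed, if they had a common line, the
derivative of $1_O$ along it would vanish, and $Q$ would contain a line.

By the boundary condition, $\tilde u$ is even with respect to each $H_j$. So
$\tilde u$ is invariant under the group $G\subset O(n)$ generated by the
reflections in the $H_j$. This group fixes no nonzero vector.

We claim that the cones $g^{-1}\Gamma_0$, $g\in G$, cover $\R^n\setminus\{0\}$.
If not, $Gx\subset Q$ for some $x\ne0$. By \eqref{pointed}, the closed convex
hull of $Gx$ does not contain $0$. Its point of least norm is then a nonzero
vector fixed by $G$, which is impossible.

By compactness of the unit sphere, finitely many cones $g_j^{-1}\Gamma_0$
suffice. The function $u\circ g_j$ is a solution in
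$g_j^{-1}\Gamma_0\setminus\{g_j^{-1}y\}$ and equals $\tilde u$ near $0$. Every
component of the intersection of two open cones reaches $0$, and stays connected
when finitely many points are removed. Hence these functions and $\tilde u$
define one solution $\hat u$ in $\R^n\setminus Y$, where
$Y\subset\{g_j^{-1}y\}_j$ is the finite set of its nonremovable singularities.

By analyticity, $\hat u$ and $Y$ are $G$-invariant, and $\hat u=u$ in $\Omega$
outside a finite set. In particular $y\in Y$, so $Y=Gy$. Since $y\ne0$, the set
$Y$ has at least two points.

Consider the flux $\Im\int\overline{\hat u}\,\partial_\nu\hat u\,dS$ through
spheres. Let $q$ be its value on small spheres about $y$. By invariance it has
the same value on small spheres about every point of $Y$. The field
$\Im(\overline{\hat u}\,\nabla\hat u)$ is divergence free, so the flux through a
large sphere is $|Y|\,q$.

On the other hand, take $\varphi=\chi\bar u$ in \eqref{weak}, where
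$\chi\in C_c^\infty(\R^n)$ is real, vanishes near $y$, and equals $1$ on a large
ball minus a small ball about $y$. The imaginary part gives
$\Im\int\bar u\,\nabla u\cdot\nabla\chi\,dx=0$. This says that the flux through
a large sphere is $q$. Hence $q=0$, and $u=0$ by Rellich's lemma. This
contradicts the singularity of $u$ at $y$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{main}}

Let $\Sigma=\Gamma\cap S^{n-1}$. Up to a null set, $\Sigma$ is a finite union of
convex spherical polytopes, so $H^1(\Sigma)$ embeds compactly in $L^2(\Sigma)$.
Write the distinct Neumann eigenvalues of $\Sigma$ as $\mu(\mu+n-2)$, where
$\mu$ runs over a discrete set $\Lambda\subset[0,\infty)$.

Test \eqref{weak} with a function of $r=|x|$ times an eigenfunction, extended by
zero outside $\Gamma$. This shows that the corresponding coefficient $v(r)$ of
$u(r\,\cdot)$ satisfies
$$
v''+\frac{n-1}{r}v'+\Bigl(k^2-\frac{\mu(\mu+n-2)}{r^2}\Bigr)v=0,
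\qquad 0<r<2\eta .
$$
The solutions with finite energy near $r=0$ are the multiples of
$$
\psi_\mu(r)=r^\mu\sum_{m=0}^\infty\frac{(-k^2r^2/4)^m}{m!\,(\mu+n/2)_m}.
$$
For $r\le\eta$ we have $|r^{-\mu}\psi_\mu(r)-1|\le k^2r^2/2\le1/2$. Therefore,
in $L^2(\Sigma)$,
\begin{equation}\label{exp}
u(r\theta)=\sum_{\mu\in\Lambda}\psi_\mu(r)Z_\mu(\theta)\quad(0<r\le\eta),
\qquad\sum_{\mu\in\Lambda}\eta^{2\mu}\|Z_\mu\|^2_{L^2(\Sigma)}<\infty,
\end{equation}
where $Z_\mu$ belongs to the eigenspace of $\mu$.

Call $Z_\mu$ \emph{polynomial} if $r^\mu Z_\mu(\theta)$ is the restriction to
$\Gamma$ of a homogeneous harmonic polynomial, possibly zero. In that case
$\psi_\mu Z_\mu$ extends to an entire solution. Also
$\|Z_\mu\|_{L^2(S^{n-1})}\le\sqrt2\,\|Z_\mu\|_{L^2(\Sigma)}$, because $\Sigma$
contains a hemisphere. If every $Z_\mu$ were polynomial, the series \eqref{exp}
would therefore converge in $L^2(B_\eta)$ to a solution, contrary to Lemma
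\ref{noext}. So \emph{some $Z_\mu$ is not polynomial}.

Let $\lambda\in\Lambda$ be such that $Z_\mu$ is polynomial for all
$\mu<\lambda$. Put $W=r^\lambda Z_\lambda(\theta)$ in $\Gamma$ and $W=0$
elsewhere. Then $W$ is harmonic in $\Gamma$, so $\Delta W$ is supported in $Q$.
Fix a smooth $\rho$ with bounded derivatives such that $\rho=1$ where
$\dist(x,Q)\le1/4$ and $\rho=0$ where $\dist(x,Q)\ge1/2$. For
$\Re\zeta\in\Int N$ define
$$
A(\zeta)=\int_{\R^n}W\,\Delta(\rho\,e^{x\cdot\zeta})\,dx .
$$
This is the Laplace transform of $\Delta W$. It is holomorphic, it does not
depend on the cutoff, and
\begin{equation}\label{hom}
A(t\zeta)=t^{-(\lambda+n-2)}A(\zeta)\qquad(t>0).
\end{equation}

\begin{lemma}\label{scale}
Suppose that $\zeta_T\cdot\zeta_T=-k^2$ and $\zeta_T/T\to\zeta$ as $T\to\infty$,
where $\Re\zeta\in\Int N$. Then $T^{\lambda+n-2}J(\zeta_T)\to A(\zeta)$.
\end{lemma}

\begin{proof}
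Let $p$ be the entire solution $\sum_{\mu<\lambda}\psi_\mu Z_\mu$. In $B_\eta$
write $U=p+w+V$, where $w=1_\Gamma(u-p)$. Then $V$ is supported in $Q$. By
\eqref{exp},
\begin{equation}\label{wlim}
\|w(r\,\cdot)\|_{L^2(\Sigma)}\le Cr^\lambda,\qquad
r^{-\lambda}w(r\,\cdot)\to Z_\lambda\ \text{ in }L^2(\Sigma)\text{ as }r\to0 .
\end{equation}
Take $\chi\in C_c^\infty(B_\eta)$ equal to $1$ near $0$, and put
$v=e^{x\cdot\zeta_T}$. By \eqref{Jf},
$$
J(\zeta_T)=\langle f,(1-\chi)v\rangle+\int V(\Delta+k^2)(\chi v)\,dx
+\langle(\Delta+k^2)w,\chi v\rangle .
$$
The first two terms involve $v$ only near a compact subset of
$Q\setminus\{0\}$, so they are exponentially small. In the third term
$(\Delta+k^2)w$ is supported in $Q$, so we may insert the factor $\rho(Tx)$.
After the substitution $x=X/T$, this term multiplied by $T^{\lambda+n-2}$ equals
$$
\int T^\lambda w(X/T)\,\Psi_T(X)\,dX,\qquad
\Psi_T=\Bigl(\Delta+\frac{k^2}{T^2}\Bigr)
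\bigl(\chi(X/T)\rho(X)e^{X\cdot\zeta_T/T}\bigr).
$$
For large $T$ we have $|\Psi_T|\le Ce^{-c'|X|}$ with $c'>0$, and
$\Psi_T\to\Delta(\rho\,e^{X\cdot\zeta})$ locally uniformly. Integrate first over
spheres. Then \eqref{wlim} and dominated convergence in $|X|$ give the limit
$A(\zeta)$.
\end{proof}

\begin{lemma}\label{nonzero}
Suppose that $Z_\lambda$ is not polynomial, and let $\omega'\in\Int N$ be a unit
vector. Then $\vartheta\mapsto A(\omega'+i\vartheta)$ is not identically zero on
$S_{\omega'}$. If $n=2$, it has no zeros.
\end{lemma}

\begin{proof}
Use coordinates $x=(x',x_n)$ with $\omega'=e_n$, and suppose that the function
vanishes identically. By \eqref{hom}, $A(i\xi,|\xi|)=0$ for all
$\xi\in\R^{n-1}\setminus\{0\}$. Given
$b\in C_c^\infty(\R^{n-1}\setminus\{0\})$, set
$$
\phi(x')=\int b(\xi)e^{ix'\cdot\xi}d\xi,\qquad
\Psi(x)=\int b(\xi)e^{ix'\cdot\xi}\,\frac{e^{-|\xi||x_n-1|}}{2|\xi|}\,d\xi .
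$$
Then $-\Delta\Psi=\phi(x')\delta(x_n-1)$. The function $\Psi$ and its
derivatives off the hyperplane $x_n=1$ decay rapidly.

On the support of $1-\rho$, the function $W$ is harmonic, and $W$ and $\nabla W$
are polynomially bounded by interior estimates. Green's formula therefore gives
$\langle\Delta((1-\rho)\Psi),W\rangle=0$. Since $x_n<1$ on $\supp\rho$, it
follows that
$$
\int W(x',1)\phi(x')\,dx'=-\int W\Delta(\rho\Psi)\,dx
=-\int b(\xi)\frac{e^{-|\xi|}}{2|\xi|}A(i\xi,|\xi|)\,d\xi=0 .
$$
So the Fourier transform of $W(\,\cdot\,,1)$ is supported at the origin. Thus
$W(x',1)$ is a finite sum $\sum q_m(x')$ of homogeneous polynomials of degrees
$m$. By homogeneity,
$$
W(x',t)=\sum t^{\lambda-m}q_m(x')\qquad(t>0).
$$
Choose $x'\ne0$ at which none of the nonzero $q_m$ vanishes. The point $(x',0)$
lies in $\Gamma$, so $W(x',t)$ is analytic at $t=0$. Hence $\lambda-m$ is a
nonnegative integer whenever $q_m\ne0$. Therefore $W$ is a homogeneous harmonic
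polynomial for $x_n>0$, and so in the connected set $\Gamma$. This is a
contradiction.

If $n=2$, then $\Sigma$ is an arc and its Neumann eigenvalues are simple. So $W$
is a constant multiple of a real function, and $|A(\bar\zeta)|=|A(\zeta)|$.
Hence $A$ is nonzero at both points $\omega'\pm i\vartheta$.
\end{proof}

Now let $\lambda$ be the least exponent for which $Z_\lambda$ is not polynomial.
It is positive because $Z_0$ is constant. Lemma \ref{scale} gives \eqref{asym}
with $\alpha(\vartheta)=A(\omega+i\vartheta)$. By Lemma \ref{nonzero},
$\alpha\not\equiv0$, and $\alpha$ has no zeros if $n=2$. If $n\ge3$, then
$\alpha$ is real analytic on the connected sphere $S_\omega$. Its zero set is
therefore closed and null, and it is finite if $n=3$. Wherever
$\alpha(\vartheta)\ne0$, \eqref{asym} implies \eqref{formula} and
\eqref{threshold}. This proves Theorem \ref{main}.\hfill$\Box$

\subsection{Proof of Theorem \ref{all}}

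Since $f$ is a distribution supported in $K$, the Paley--Wiener--Schwartz
theorem \cite[Theorem 7.3.1]{H} and \eqref{Jf} give constants $C$, $M$ with
\begin{equation}\label{PW}
|J(\zeta)|\le C(1+|\zeta|)^Me^{h_K(\Re\zeta)} .
\end{equation}
This is the required upper bound. We obtain the lower bound from nearby regular
directions, by subharmonicity.

Choose $e\in S_\omega$ such that $x\cdot e$ has a unique minimum point $x_0$ on
$K\cap\{x\cdot\omega=h_K(\omega)\}$. When $n=2$, take $e=\vartheta$. Then $x_0$
is a vertex of the convex hull of $K$. We move it to the origin, so that
$h_K(\omega)=0$. Let $N$, $\lambda$ and $A$ be as above for this vertex, with
$\lambda$ the least exponent for which $Z_\lambda$ is not polynomial. Comparing
$x_0$ with the other vertices, we find $\varepsilon>0$ such that
\begin{equation}\label{tilt}
\omega-se'\in\Int N\quad\text{if}\quad
0<s<\varepsilon,\ \ e'\in S_\omega,\ \ |e'-e|<\varepsilon .
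\end{equation}

\begin{lemma}\label{disc}
Let $\mathcal D\subset\{\Im z>0\}$ be an open half disc with diameter on the
real axis, and let $I$ be the middle half of the diameter. For large $T$, let
$\zeta_T(z)$ be holomorphic near $\overline{\mathcal D}$, with
$\zeta_T\cdot\zeta_T=-k^2$ and $\zeta_T(z)=T\zeta(z)+O(1)$ uniformly on
$\overline{\mathcal D}$. Assume that $\Re\zeta(z)\in N$ on
$\overline{\mathcal D}$. Assume also that $\Re\zeta(z_1)\in\Int N$ and
$A(\zeta(z_1))\ne0$ for some $z_1\in\mathcal D$. Then
$$
\int_I\bigl|\log|J(\zeta_T(z))|\bigr|\,dz=O(\log T).
$$
\end{lemma}

\begin{proof}
The function $g_T=\log|J(\zeta_T)|$ is subharmonic. Since $h_K=0$ on $N$,
\eqref{PW} gives $g_T\le C\log T$ on $\overline{\mathcal D}$. By Lemma
\ref{scale}, $g_T(z_1)\ge-C\log T$ if $C$ is large enough. With $m$ the harmonic
measure of $\mathcal D$ at $z_1$, we get
$$
\int_{\partial\mathcal D}(C\log T-g_T)\,dm\le C\log T-g_T(z_1)\le2C\log T .
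$$
The integrand is nonnegative, and the density of $m$ has a positive lower bound
on $I$.
\end{proof}

\noindent
{\bf The case $n=2$.} Take
$$
\zeta_T(z)=Tz\,\omega+i\sqrt{T^2z^2+k^2}\,\vartheta,\qquad
\zeta(z)=z(\omega+i\vartheta),
$$
on a small half disc centred at $1$. We have
$\Re\zeta(z)=(\Re z)\omega-(\Im z)\vartheta$, which lies in $\Int N$ for
$z\in\mathcal D$ by \eqref{tilt}. Each $\zeta(z)$ is a positive multiple of some
$\omega'+i\vartheta'$ with $\omega',\vartheta'$ orthonormal. So
$A(\zeta(z))\ne0$ by Lemma \ref{nonzero}. Lemma \ref{disc} now gives
$$
\int_{TI}\bigl|\log|J(\tau;\omega,\vartheta)|\bigr|\,d\tau=O(T\log T).
$$
A bounded number of intervals $T'I$ with $T\le T'\le2T$ cover $[T,2T]$. This
proves the estimate in (ii). Together with \eqref{PW}, it gives the statement
about $\limsup$.

\medskip\noindent
{\bf The case $n\ge3$.} Let $e_1,e_2\in S_\omega$ be orthogonal, with
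$|e_2-e|<\varepsilon/2$. Put $\vartheta(z)=e_1\cos z+e_2\sin z$ and
$$
\zeta_T(z)=T\omega+i\sqrt{T^2+k^2}\,\vartheta(z),\qquad
\zeta(z)=\omega+i\vartheta(z).
$$
Then $\Re\zeta(a+ib)=\omega-\sinh b\,(e_2\cos a-e_1\sin a)$. By \eqref{tilt},
this lies in $\Int N$ on a half disc $\mathcal D$ centred at $0$, whose radius
$r$ depends only on $\varepsilon$.

It remains to find $e_1$, $e_2$ and $b\in(0,r)$ with $A(\zeta(ib))\ne0$. As
these vary, $\zeta(ib)=\omega-\sinh b\,e_2+i\cosh b\,e_1$ fills an open subset
of $\{\zeta\cdot\zeta=0,\ \zeta\cdot\omega=1\}$. Suppose that $A$ vanishes on
this subset. Since \eqref{hom} persists for complex $t$ near $1$, $A$ then
vanishes on an open subset of the cone $\{\zeta\cdot\zeta=0\}$. So, for some
unit vector $\omega'\in\Int N$, the function $A(\omega'+i\vartheta')$ vanishes
on an open subset of $S_{\omega'}$, and hence on all of $S_{\omega'}$. This
contradicts Lemma \ref{nonzero}.

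By Lemma \ref{disc}, for every large $T$ there is a real $z$ with
$\log|J(T;\omega,\vartheta(z))|\ge-C\log T$. Together with \eqref{PW}, this
proves (i).\hfill$\Box$

\subsection{Proof of Theorem \ref{counter}}

Let $e_1,e_2$ now be the standard basis of $\R^2$. Take $\omega=e_2$ and
$\vartheta=e_1$, and write $\sigma=\sqrt{\tau^2+k^2}$. Fix a closed triangle
$D\subset B_{1/2}$ with a vertex at $0$ and $D\setminus\{0\}\subset\{x_2<0\}$.
We shall place three copies of $D$ in a row so that their contributions cancel
for a sequence of values of $\tau$.

\medskip\noindent
\emph{Step 1: one triangle.} Let $X$ be the Hilbert space of solutions in
$L^2(B_1)$. For $p\in X$, let $\mathcal Sp$ be the wave scattered by $D$ when
the incident wave is $p$. Let $j(\tau;p)$ be the indicator function formed with
$E=\mathcal Sp$. Both depend linearly and boundedly on $p$, and
$|\mathcal Sp(x)|\le C\|p\|\,|x|^{-1/2}$ for $|x|\ge1$.

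The expansion \eqref{exp} and Lemma \ref{scale} apply to $p+\mathcal Sp$, since
their proofs do not use the form of the incident wave. Let $\lambda$ be the
least exponent such that $Z_\lambda$ fails to be polynomial for some $p\in X$.
It exists, as one sees by taking for $p$ a distant point source. By Lemmas
\ref{scale} and \ref{nonzero}, the limit
$$
c(p)=\lim_{\tau\to\infty}\tau^\lambda j(\tau;p)
$$
exists for all $p\in X$, and $c\ne0$. By the Banach--Steinhaus theorem, $c$ is
bounded and the convergence is uniform on compact subsets of $X$.

The functions $J_m(kr)e^{im\theta}$, $m\in\mathbb Z$, with $J_m$ the Bessel
functions, form an orthogonal basis of $X$ and are superpositions of plane
waves. Hence $c(e^{ikx\cdot d})\ne0$ for some unit vector $d$.

\medskip\noindent
\emph{Step 2: three triangles.} Put $a_1=0$ and let $a=(a_2,a_3)$ range over the
closed unit disc $\mathcal U$ centred at $(L,2L)$. Let
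$K_a=\bigcup_{l=1}^3(D+a_le_1)$ and $y=-sd$. The wave scattered by $K_a$ is
$\sum_l(\mathcal Sp_l)(x-a_le_1)$, provided that $p_1,p_2,p_3\in X$ solve
$$
p_l(x)=\Phi_0(x+a_le_1,y)+\sum_{m\ne l}(\mathcal Sp_m)\bigl(x+(a_l-a_m)e_1\bigr),
\qquad x\in B_1 .
$$
The coupling operator on $X^3$ depends continuously on $a$ and has norm
$O(L^{-1/2})$. So for large $L$ a Neumann series gives a solution $p_l(a)$ that
is continuous in $a$.

As $s\to\infty$, $\Phi_0(x,y)/\Phi_0(0,y)\to e^{ikx\cdot d}$ locally uniformly.
Put $c_l(a)=c(p_l(a))$. If we fix $L$ large and then $s$ large, each $|c_l(a)|$
lies between $3/4$ and $5/4$ times $|\Phi_0(0,y)\,c(e^{ikx\cdot d})|$, for all
$a\in\mathcal U$. Hence $|c_1(a)|,|c_2(a)|,|c_3(a)|$ are the sides of a
nondegenerate triangle. Taking $s$ larger if necessary, we also have
\eqref{far}. The indicator function $J_a$ of $K_a$ satisfies
\begin{equation}\label{three}
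\tau^\lambda J_a(\tau)=\tau^\lambda\sum_{l=1}^3e^{i\sigma a_l}j(\tau;p_l(a))
=\sum_{l=1}^3c_l(a)e^{i\sigma a_l}+o(1),
\end{equation}
uniformly for $a\in\mathcal U$.

\medskip\noindent
\emph{Step 3: zeros.} Fix $a^*\in\Int\mathcal U$. By the strict triangle
inequalities, the map
$$
F(\phi_2,\phi_3)=c_1(a^*)+c_2(a^*)e^{i\phi_2}+c_3(a^*)e^{i\phi_3}
$$
from $\R^2$ to $\C$ has a zero $\phi^*$ at which its differential is invertible.
For $\phi$ in a small closed disc about $\phi^*$ and $l=2,3$, put
$a_l=(\phi_l+2\pi m_l)/\sigma$, where $m_l$ is an integer nearest to
$\sigma a_l^*/2\pi$. As $\tau\to\infty$ we have $a\to a^*$ and, by
\eqref{three}, $\tau^\lambda J_a(\tau)\to F(\phi)$, both uniformly in $\phi$. By
the stability of the Brouwer degree, for each large $\tau$ there is $a$ with
$J_a(\tau)=0$, and these points $a$ tend to $a^*$.

It follows that for each integer $m$ the open set
$$
\{a\in\Int\mathcal U:\ |J_a(\tau)|<e^{-\tau^2}\ \text{for some }\tau>m\}
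$$
is dense in $\mathcal U$. By Baire's theorem some $a$ belongs to all these sets,
and $K_a$ is the required obstacle.\hfill$\Box$

\section{Other applications}

We now consider the scatterer itself, thin obstacles, and plane waves.

\subsection{Determination of the scatterer}

Uniqueness for polyhedral scatterers by reflection along a path goes back to
Cheng and Yamamoto \cite{CY} and Alessandrini and Rondi \cite{AR}. In the
sound-hard case, $n$ plane waves suffice when screens are allowed \cite{LZ}, and
one plane wave suffices for solid obstacles \cite{EY}. Hu and Liu \cite{HL}
proved uniqueness with one point source for sound-soft polyhedral scatterers,
and also discussed the sound-hard case. Rondi \cite{R} isolated the geometric
part of these arguments in a form that does not depend on the incident wave.

For solid obstacles the next theorem is thus close to earlier work. It also
covers screens and an unknown source. Our proof is a variant of the path
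argument, in which the path is folded as for billiards in polygons \cite{ZK}.

\begin{theorem}\label{uniq}
For $j=1,2$, let $u_j$ be the total wave of a polyhedral scatterer $K_j$, with
complement $\Omega_j$ and source $y_j\in\Omega_j$. If $u_1=u_2$ on a nonempty
open subset of $\Omega_1\cap\Omega_2$, then $y_1=y_2=:y$ and
$(K_1)_y=(K_2)_y$.
\end{theorem}

For known $y$, the data $E|_{\partial B_R}$ determine $u$ outside $B_R$. They
therefore determine $K_y$, which is $K$ itself if $K$ is solid.

Let $\cH$ be a finite family of hyperplanes, and let $R_H$ denote the reflection
in $H$. We call a nonempty connected open set $P\subset\Omega$ a \emph{Neumann
domain} for $u$ if $\partial P\subset\bigcup\cH$ and the following holds.
Suppose that $z\in\partial P\setminus\{y\}$ lies on exactly one $H\in\cH$, and
that $P$ contains a small half ball centred at $z$ and bounded by $H$. Then,
near $z$, $u$ is smooth up to the flat part of this half ball and has zero
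normal derivative there.

\begin{lemma}\label{cell}
Every Neumann domain is unbounded.
\end{lemma}

\begin{proof}
Suppose that $P$ is a bounded Neumann domain. Let $G$ be the countable group
generated by the reflections $R_H$, $H\in\cH$. Let $\mathcal E$ consist of $y$
and the pairwise intersections of distinct members of $\cH$.

Given $L$, join a point of $P$ to a point $x$ with $|x|>L$ by a broken line
$\gamma:[0,1]\to\Omega$. The set $G\mathcal E$ is a countable union of affine
subspaces of codimension at least two. After a small generic change of the
vertices, $\gamma$ avoids $G\mathcal E$, and no vertex lies on a hyperplane $gH$
with $g\in G$, $H\in\cH$. Then $\gamma$ meets each such hyperplane transversally
and at finitely many times.

We construct times $0=t_0<t_1<\cdots$ and elements
$g_0=\mathrm{id},g_1,\dots$ of $G$ such that, for $t_j<t<t_{j+1}$,
\begin{equation}\label{fold}
g_j\gamma(t)\in P,\qquad u=u\circ g_j\ \text{ near }\gamma(t).
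\end{equation}
Suppose that \eqref{fold} holds for $t$ slightly larger than $t_j$. By
analyticity it holds until the first time $t_{j+1}>t_j$ at which $g_j\gamma$
meets $\partial P$. If there is no such time, we stop.

Otherwise $z=g_j\gamma(t_{j+1})$ differs from $y$ and lies on exactly one
hyperplane $H_{j+1}\in\cH$. Let $B$ be a small ball about $z$, and let
$B^-\subset P$ be the half of $B$ through which $g_j\gamma$ arrives. The
function $u\circ g_j^{-1}$ is a solution in $B$ and equals $u$ in $B^-$. So its
normal derivative vanishes on $B\cap H_{j+1}$, and it is even. Hence
\eqref{fold} holds just after $t_{j+1}$ with $g_{j+1}=R_{H_{j+1}}g_j$.

We claim that the construction stops. If not, $t_j\uparrow t_*\le1$. The folded
path, equal to $g_j\gamma(t)$ on $[t_j,t_{j+1}]$, is Lipschitz. So it has a
limit $z_*$ as $t\uparrow t_*$. Since $\cH$ is finite, $z_*\in H_j$ for all
large $j$, and then $g_j^{-1}z_*$ does not depend on $j$. As
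$$
|\gamma(t_j)-g_j^{-1}z_*|=|g_j\gamma(t_j)-z_*|\to0,
$$
this point is $\gamma(t_*)$. Thus $z_*\notin\mathcal E$, so the $H_j$ with $j$
large all equal one hyperplane $H$. Then $g_j^{-1}H$ does not depend on $j$
either, and it contains $\gamma(t_j)$ for all large $j$. This is impossible.

We have found $g\in G$ with $gx\in P$ and $u=u\circ g$ near $x$. For large $L$,
the set $g^{-1}P$ lies in $\{|x'|\ge L-\diam P\}\subset\Omega\setminus\{y\}$. By
analyticity, $u\circ g^{-1}=u$ throughout $P\setminus\{y\}$. Therefore
$$
\sup_{P\setminus\{y\}}|u|\le\sup_{|x'|\ge L-\diam P}|u(x')| .
$$
The right side tends to $0$ as $L\to\infty$. So $u$ vanishes in
$P\setminus\{y\}$ and hence in $\Omega\setminus\{y\}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}]
Choose $\cH$ as in Section 2, for $K_1$ and $K_2$ simultaneously. Let $\Omega_0$
be a component of $\Omega_1\cap\Omega_2$ that meets the given open set. Then
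$u_1=u_2$ in $\Omega_0\setminus\{y_1,y_2\}$. Every facet in $\partial\Omega_0$
lies in $K_1$ or in $K_2$, so $\Omega_0$ is a Neumann domain for $u_1$. By Lemma
\ref{cell} it is unbounded, and so it contains the exterior of a ball.

Suppose that $\Omega_1\setminus\overline{\Omega_0}$ is nonempty, and let $P$ be
one of its components. Then $P$ is bounded. Consider a facet in $\partial P$.
Either it lies in $K_1$, or it lies in $\Omega_1$ and has $\Omega_0$ on its
other side. In the second case $u_1$ is smooth across the facet away from $y_1$,
and its normal derivative vanishes because it does so from the side of
$\Omega_0$. So $P$ is a bounded Neumann domain for $u_1$, contrary to Lemma
\ref{cell}.

Hence $\overline{\Omega_1}=\overline{\Omega_0}$, and likewise
$\overline{\Omega_2}=\overline{\Omega_0}$. It follows that $\Int K_1=\Int K_2$
and that $U_1=U_2$ almost everywhere. The source $y_j$ is the only point near
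which $\nabla u_j$ fails to be square integrable on $\Omega_0$, so $y_1=y_2$.
Thus $f_1=f_2$, and \eqref{deff} gives the conclusion.
\end{proof}

\subsection{Thin obstacles}\label{secthin}

Theorem 3.2 of \cite{I10} treats thin obstacles in the plane under an implicit
condition on $y$. The following theorem identifies the only obstruction, in any
dimension.

\begin{theorem}\label{thin}
Let $K$ be a polyhedral scatterer and $y\in\Omega$.

{\rm(i)} The set $K\setminus K_y$ is covered by screens of $K$ that lie in
hyperplanes $H$ with $y\in H$ and $R_HK_y=K_y$.

{\rm(ii)} Conversely, let $H$ be a hyperplane with $y\in H$ and $R_HK=K$. Let
$K'$ be a polyhedral scatterer with $K\subset K'\subset K\cup H$ and
$y\notin K'$. Then $K$ and $K'$ have the same total wave outside $K'$.
\end{theorem}

\begin{proof}
(i) By the proof of Lemma \ref{red}, $K\setminus K_y$ is covered by the closures
of facets $F\subset K$ that have cells of $\Omega$ on both sides and across
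which $u$ does not jump. Let $H$ be the hyperplane of such an $F$. The total
wave $u$ of $K_y$ is smooth across $F$ and has zero normal derivative there. So
$u=u\circ R_H$ near a point of $F$. Now $u\circ R_H$ is the total wave of
$R_HK_y$ with source $R_Hy$, and this scatterer is reduced for that source.
Theorem \ref{uniq} gives $R_Hy=y$ and $R_HK_y=K_y$.

(ii) By uniqueness, the total wave $u$ of $K$ is even with respect to $H$. We
check \eqref{weak} for $K'$. Test functions supported near $y$ are admissible
for $K$, so we may assume that $\varphi$ vanishes near $y$. Restrict $\varphi$
to one side of $H$ and extend it evenly. The result is a test function for $K$.
Hence the integral in \eqref{weak} over each side of $H$ is zero.
\end{proof}

In particular $K=K_y$ for all $y$ outside finitely many hyperplanes.

\medskip\noindent
{\bf Remark 3.1.} Let $n\ge3$ and let $K$ be one convex polytope of dimension
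$n-1$, lying in a hyperplane $H$ that does not contain $y$. Then $K$ is reduced.
Choose a regular $\omega$ and a vector $\vartheta\in S_\omega$, both parallel to
$H$. By \eqref{Jf} and \eqref{layer}, $J(\tau;\omega,\vartheta)=0$ for all
$\tau$. So the exceptional set in Theorem \ref{main} can be nonempty. We do not
know whether \eqref{formula} can fail for a regular $\omega$ and some
$\vartheta$ when $K$ is a solid polyhedral scatterer.

\subsection{A single plane wave}

Let the incident wave now be $e^{ikx\cdot d}$, $|d|=1$. Thus
$u=e^{ikx\cdot d}+E$, and the right side of \eqref{weak} is zero. Define $J$ as
before, and define reduced scatterers by \eqref{deff} with $f=(\Delta+k^2)U$.
The following extends the plane wave formula of \cite{I04} to all dimensions and
all directions.

\begin{theorem}
Theorems \ref{main} and \ref{all} hold for the incident wave $e^{ikx\cdot d}$,
for every $d$.
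\end{theorem}

\begin{proof}
Formula \eqref{Jf} and the proof of Lemma \ref{red} are unchanged. The form of
the incident wave matters only in Case B of Lemma \ref{noext}. There the set $Y$
is now empty, so $\hat u$ is entire. The entire solution
$\hat u-e^{ikx\cdot d}$ is radiating, and hence zero. Thus $e^{ikx\cdot d}$ is
$G$-invariant, so $G$ fixes $d$. This is a contradiction.
\end{proof}

\end{document}
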